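# Surface Tension of the Two-Temperature Ising Model Beyond the Solid-On-Solid Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of an interface in the two-dimensional Ising model in which thermal spin flips at temperature $T$ compete with random flips at rate $p$. Overhangs and bulk fluctuations are retained, and no effective free energy is assumed. For weak noise we prove a Peierls estimate in which the weight of a broken bond is set by flips in the bulk, together with matching lower bounds. The resulting surface tension is $\min\{2,\frac T4\ln\frac1p\}+O(T)$ along a lattice axis. At low temperature this is half the solid-on-solid value of Hurtado, Garrido and Marro. The formula holds for infinitely long clusters up to times polynomial in the inverse noise, for clusters of polynomial size up to stretched-exponential times, and for tunneling between the phases on tori of polynomial width. As an upper bound on the tension, it holds in every stationary state of the infinite lattice.

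## I. Introduction

In equilibrium, one surface tension governs the roughness of an interface, the probability of a droplet and the time that a finite sample needs to switch phase. Without detailed balance these quantities need not be related. Simulations of chemically driven lattice fluids give compatible tensions from roughness and from nucleation [1], whereas active fluids require several different tensions [2]. It is therefore useful to have a microscopic model in which such questions can be decided.

A natural candidate is the kinetic Ising model perturbed by random flips. Hurtado, Garrido and Marro [3] treated its interface in the solid-on-solid (SOS) approximation. They averaged the weight of a broken bond over the interfacial spins, and postulated that the normalization of the interface measure acts as a partition function. At low temperature their weight is $p^{1/2}$ and their tension is close to $\frac T2\ln\frac1p$. They later based a theory of droplet statistics and nucleation on it [4].

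The closest rigorous results concern majority-vote dynamics, to which the model reduces at $T=0$ [5]. Chen [6] and, for synchronous updating, Balister, Bollobás, Johnson and Walters [7] found the small-noise exponent of the switching time on a torus of fixed size. The idea that a few well-placed noise events can drive the whole transition belongs to that line of work. At fixed size, however, the entropy of these events is hidden in a prefactor, so no tension can be read off. Toom's contour method [8] is uniform in size, but it needs droplets to erode at linear speed, which does not happen here.

In this paper we obtain bounds for the full model that are uniform in size. They identify the weight of a broken bond as a number $\lambda$, equal to $p^{1/4}$ at $T=0$, and give

$$
\sigma_{\rm ne}(\phi)=\big(|\cos\phi|+|\sin\phi|\big)\,T\ln\frac1\lambda+O(T),\qquad 
T\ln\frac1\lambda=\min\Big\{2,\frac T4\ln\frac1p\Big\}+O(T).\tag{1}
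$$

Here $\phi$ is the orientation, and at $T=0$ the formulas are read after division by $T$. The tension is measured by the probability of a long cluster and, for $\phi=0$, by the tunneling time. Theorems 1–3 give the precise statements and their ranges.

Section II introduces the model, Section III develops the estimates, and Section IV derives the theorems. Section V collects the conclusions and the limitations.

## II. The Model

Each site of the square lattice carries a spin $\pm1$. A spin that disagrees with $k$ of its four neighbors flips at rate

$$
\omega_k=p+(1-p)\,\Psi\big(\beta(8-4k)\big),\qquad\beta=1/T.\tag{2}
$$

Here $\Psi(y)=\min\{1,e^{-y}\}$ (Metropolis) or $\Psi(y)=1/(1+e^y)$ (Glauber). Such a spin is of class $k+1$ in [3]. We allow $T=0$ if $p>0$. In all cases $0<\omega_0\le\dots\le\omega_4\le1$ and $\omega_2\ge\frac12$.

The rates define two bond weights,

$$
X=(\omega_1/\omega_3)^{1/2},\qquad\lambda=(\omega_0/\omega_4)^{1/4}.\tag{3}
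$$

Both equal $e^{-2\beta}$ when $p=0$. At $T=0$ they are $p^{1/2}$ and $p^{1/4}$. In general,

$$
X\le\lambda,\qquad\tfrac12\lambda^4\le\omega_0\le\lambda^4,\qquad\omega_1\le\lambda^2.\tag{4}
$$

For Metropolis rates, $X\le\lambda$ is Jensen's inequality. For Glauber rates, put $r=(1-p)/(1+p)$, $u=\tanh2\beta$ and $g(v)=(1-v)/(1+v)$. Then $X^4=g\big(2ru/(1+r^2u^2)\big)$ and $\lambda^4=g\big(2ru/(1+u^2)\big)$, and $g$ is decreasing. The other inequalities follow at once. Since $\omega_0$ is within a factor $2$ of $\max\{p,e^{-8\beta}\}$, the second formula in (1) follows too.

Below, $\lambda$ is smaller than an absolute constant. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

We use the standard graphical construction [9]. Each site has two independent Poisson clocks of rate one, marked $+$ and $-$, and each ring carries an independent uniform variable $u\in[0,1]$. A ring marked $s$ sets the spin to $s$ if $u\le\omega_j$, where $j$ is the number of neighbors equal to $s$. This construction preserves inclusion between sets of minus spins.

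Broken bonds are drawn as edges of the dual lattice, and their connected components are the *contours*. Each contour is a closed trail of length at least $4$. Hence at most $4^\ell$ contours of length $\ell$ pass through a given dual vertex.

Let $\Gamma$ be a finite union of disjoint contours, of total length $|\Gamma|$. Let $k(x,\Gamma)$ count its edges on the unit square around the site $x$, and let $\Gamma^x$ be obtained by reversing the status of those four edges. Then
$$|\Gamma^x|=|\Gamma|+4-2k(x,\Gamma).$$
We call flips with $k\le1$ *noise flips*. The *noiseless dynamics* is obtained by suppressing them, and it never increases the contour length.

Finally, consider a region with at most $q$ dual vertices, where $q\ge8^4$, and put $\nu=q^{-1/4}$. Summing over all $\Gamma$ in the region gives $\sum_\Gamma\nu^{|\Gamma|}\le\exp\big[q\sum_{\ell\ge4}(4\nu)^\ell\big]\le C$. Therefore

$$
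\sum_{|\Gamma|\ge m}\mu^{|\Gamma|}\le C\,(\mu q^{1/4})^m\qquad\text{for }\mu\le q^{-1/4}.\tag{5}
$$

## III. Beyond the Solid-On-Solid Approximation

The SOS problem itself needs no averaging over spin classes. Allow only the flips that raise or lower one column of a single-valued interface. These have $k\in\{1,2,3\}$, and for these values $\omega_k/\omega_{4-k}=X^{4-2k}$. The constrained dynamics thus obeys detailed balance with weight $X^{|\Gamma|}$. The formulas of [3] become exact for it when $X$ is taken from (3). In particular,

$$
\sigma_{\rm SOS}(0)=-T\ln\frac{X(1+X)}{1-X}.\tag{6}
$$

Since $X$ increases with $T$ and with $p$, the line $X=\sqrt2-1$ on which (6) vanishes is not reentrant.

The constraint excludes the flips with $k=0$, which add four broken bonds at the price of one noise event. We now restore them.

### A. Weight of a Broken Bond

Put $w_k=\omega_{4-k}\,\mu^{4-2k}$. By (3) and (4), for $\lambda\le\mu\le1$,

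$$
w_k\le\omega_k\quad(k=2,3,4),\qquad w_1\le\mu^2,\qquad w_0\le\mu^4.\tag{7}
$$

Run the full dynamics in a finite square $\Lambda$, starting from all plus, with the spins outside frozen to plus. Say that $\Gamma$ is *present* if all its contours are contours of the configuration. Let $\rho_t(\Gamma)$ be the probability of this at time $t$. Equations for such contour correlations go back, in equilibrium, to Minlos and Sinai [10]. We use a dynamical inequality instead.

Let $S(\Gamma)$ be the set of sites of $\Lambda$ whose unit square touches $\Gamma$. It has at most $4|\Gamma|$ elements, and only flips at these sites affect the presence of $\Gamma$. For $\Gamma\ne\emptyset$,

$$
\frac{d\rho_t(\Gamma)}{dt}\le\sum_{x\in S(\Gamma)}\sum_\Delta\omega_{4-k(x,\Gamma\cup\Delta)}\,\rho_t\big((\Gamma\cup\Delta)^x\big)-\rho_t(\Gamma)\sum_{x:\,k(x,\Gamma)\ge2}\omega_{k(x,\Gamma)}.\tag{8}
$$

Here $\Delta$ runs over the unions, possibly empty, of contours that are disjoint from $\Gamma$ and touch the square of $x$.

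To obtain the gain term, suppose that a flip at $x$ makes $\Gamma$ present. Let $\Delta$ consist of all the other contours touching that square after the flip. Before the flip, $(\Gamma\cup\Delta)^x$ was present and the spin had $4-k(x,\Gamma\cup\Delta)$ disagreeing neighbors.

For the loss term, a site with $k(x,\Gamma)\ge2$ lies in $\Lambda$ and flips at rate at least $\omega_{k(x,\Gamma)}$. Its flip destroys $\Gamma$.

The system (8) is finite and linear, with nonnegative off-diagonal coefficients. Suppose that a nonnegative function satisfies the reversed inequalities and equals $1$ at $\Gamma=\emptyset$. Then it dominates $\rho_t$ at all times, because it does so at $t=0$.

We try the function $\mu^{|\Gamma|}f(\Gamma)$, with $\lambda\le\mu\le1/64$. Each contour of $\Delta$ passes through one of four corners, so

$$
\sum_{\Delta\ne\emptyset}\mu^{|\Delta|}\le\Big(1+\sum_{\ell\ge4}(4\mu)^\ell\Big)^4-1\le\mu^2.
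$$

By (7), the right side of (8) for this function, divided by $\mu^{|\Gamma|}$, is at most

$$
\sum_{x:\,k(x,\Gamma)\ge2}\omega_{k(x,\Gamma)}\big[f(\Gamma^x)-f(\Gamma)\big]+8\mu^2|\Gamma|\max_{x,\Delta}f\big((\Gamma\cup\Delta)^x\big).\tag{9}
$$

The first term is the noiseless generator acting on $f$. It vanishes for constant $f$, so the many ways of rearranging a contour at fixed length produce no entropy factor.

Take $f=1$ and let $\mu$ solve $\dot\mu=8\mu^3$ with $\mu(0)=\lambda$. For $\lambda\le1/100$ this gives, for every $\Gamma$ and $\Lambda$,

$$
\rho_t(\Gamma)\le\Big(\frac{\lambda^2}{1-16\lambda^2t}\Big)^{|\Gamma|/2},\qquad t\le\frac1{32\lambda^2}.\tag{10}
$$

To reach longer times we must use the fact that droplets shrink.

### B. Lifetime of a Droplet

Sharper lifetime bounds are known in the plane [11]. The following one also applies on a torus.

**Lemma 1.** *Run the noiseless dynamics. Suppose that a row contains a minus spin, that the two rows above it are entirely plus, and that the number $N$ of its minus spins stays below $M$. Stop at the first flip with $k\ge3$, or when this row is entirely minus and no site has $k\ge3$. The mean stopping time is at most $5M^2$.*

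*Proof.* The two upper rows stay plus, since each of their sites has at most one minus neighbor. Also $N\ge1$ before stopping, since a minus spin alone in the row has $k\ge3$.

Let $J$ be the number of maximal minus intervals in the row, with $J=0$ if the row is full. Let $s$ be the number of sites of the system with $k\ge3$. Before stopping, $J+s\ge1$.

A plus site of the row with $k=2$ is adjacent to the end of an interval. So flips with $k=2$ increase $N$ at rate at most $2J\omega_2$. Every end site of an interval has $k\ge2$, and at most $2s$ of the $2J$ ends sit at sites with $k\ge3$. So flips with $k=2$ decrease $N$ at rate at least $(2J-2s)\omega_2$. The stopping rate is at least $s\omega_2$.

Put $V=N(2M-N)+4M$ before stopping and $V=0$ afterwards. Its drift is at most

$$
2J\omega_2(2M-2N-1)-(2J-2s)\omega_2(2M-2N+1)-s\omega_2V\le-4J\omega_2-2s\omega_2\le-1.
$$

Since $V\le5M^2$, the claim follows. ∎

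Start the noiseless dynamics from contours $\Gamma$ of total length $m$ in a plus background. There are at most $m/2$ flips with $k\ge3$, and every row has at most $m/2$ minus spins. Apply Lemma 1 repeatedly to the highest occupied row, with $M=m$. This gives $\mathbb E\int_0^\infty|\Gamma_t|\,dt\le3m^4$.

Fix a sufficiently small absolute constant $c_*$, and define

$$
\theta=2^{11}\lambda^2,\qquad n=\lfloor c_*\lambda^{-1/2}\rfloor,\qquad\Phi(\Gamma)=\mathbb E\exp\Big(\theta\int_0^\infty|\Gamma_t|\,dt\Big).
$$

In particular we require $3\theta n^4\le\frac12$. By the Markov property, the $j$th moment of the integral is at most $j!\,(3m^4)^j$, as in Khasminskii's lemma [12]. Hence

$$
1\le\Phi(\Gamma)\le1+6\theta|\Gamma|^4\le2\qquad\text{if }|\Gamma|\le n.\tag{11}
$$

Whenever $\Phi(\Gamma)$ is finite, conditioning on the first flip gives

$$
\sum_{x:\,k(x,\Gamma)\ge2}\omega_{k(x,\Gamma)}\big[\Phi(\Gamma^x)-\Phi(\Gamma)\big]=-\theta|\Gamma|\,\Phi(\Gamma).\tag{12}
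$$

### C. Population of Long Contours

We group contours by the rectangle process of bootstrap percolation [13]. Enclose each contour of $\Gamma$ in its smallest rectangle of sites. Whenever two rectangles are at lattice distance at most $2$, replace them by the smallest rectangle containing both. This never increases the total perimeter.

The outcome is the smallest family of rectangles, at mutual distance at least $3$, that covers the initial ones. It is thus independent of the order of merging and monotone in the collection of contours. The contours in one final rectangle form a *cluster*. The perimeter of that rectangle is at most the length of the cluster.

A site outside these rectangles has at most one neighbor inside them. The noiseless dynamics therefore stays inside them and evolves independently in each. Consequently, $\Phi$ is the product of its values on the clusters.

Call $\Gamma$ *admissible* if each cluster has length at most $n$. This property is preserved by noiseless flips and by deleting contours. If $\Gamma$ and $\Gamma'=(\Gamma\cup\Delta)^x$ are both admissible, then

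$$
\Phi(\Gamma')\le2^8\,\Phi(\Gamma).\tag{13}
$$

Indeed, at most four clusters of $\Gamma'$ touch the square of $x$, and each contributes at most $2$. Any other cluster $D$ of $\Gamma'$ consists of contours of $\Gamma$, so it lies in a cluster $D_0$ of $\Gamma$. If $D_0$ does not touch the square, then $D=D_0$. Otherwise $D_0$ is one of at most four clusters. The clusters $D$ inside it have total length at most $n$, so together they contribute at most $2$. This proves (13).

Let $\zeta$ be the first time at which the configuration is not admissible. The probabilities $\mathbb P(\Gamma\text{ present at }t,\ t<\zeta)$ also obey (8), and they vanish for inadmissible $\Gamma$. Take $\mu=\lambda$ and $f=\Phi$ in (9), omitting inadmissible terms. By (12), (13) and the choice of $\theta$, the result is nonpositive. Thus, for all $t$ and all admissible $\Gamma$,

$$
\mathbb P(\Gamma\text{ present at }t,\ t<\zeta)\le\lambda^{|\Gamma|}\,\Phi(\Gamma).\tag{14}
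$$

It remains to bound $\zeta$. Suppose that a flip at $x$ ends admissibility. Start from the rectangle $\{x\}$, and merge it successively with the old cluster rectangles that are within distance $2$ of the current rectangle. The new inadmissible cluster lies in the final rectangle. A flip adds at most four edges, so the old clusters absorbed have total length at least $n-3$.

Stop the merging when this length is first reached. The absorbed length is then at most $2n$, and the current rectangle has perimeter at most $2n+4$. So, just before the flip, some $\Gamma_0$ with $|\Gamma_0|\ge n-3$ was present within distance $Cn$ of $x$. Using (14), the bound $\Phi(\Gamma_0)\le2^{|\Gamma_0|}$ and (5), we obtain

$$
\mathbb P(\zeta\le t)\le t\,|\Lambda|\,(C\lambda\sqrt n)^{n-3}.\tag{15}
$$

### D. Growth from Bulk Flips

The lower bounds rest on one estimate. Suppose that a finite set $U$ is entirely minus, and let $U'$ be a finite set disjoint from it. For $x\in U$, let $k_x$ count its neighbors outside $U$. For $x\in U'$, let $j_x$ count its neighbors in $U$. One unit of time later, $U\cup U'$ is entirely minus with probability at least

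$$
e^{-h(U)}\prod_{x\in U'}\frac{\omega_{j_x}}6,\qquad h(U)=\sum_{x\in U}\omega_{k_x}.\tag{16}
$$

To see this, forbid plus rings with $u\le\omega_{k_x}$ at each $x\in U$. At each $x\in U'$, forbid all plus rings and require a minus ring with $u\le\omega_{j_x}$. These events are independent, and $e^{-1}(1-e^{-\omega})\ge\omega/6$ for $\omega\le1$.

We apply (16) to build an $\ell\times\ell'$ block with even sides, one site at a time. Two diagonal seeds generate a $2\times2$ block. To add two columns to a block, place a seed at distance $2$ from the end of its bottom row and fill the gap. Then fill the two columns upwards, row by row, taking the inner site first. Rows are added in the same way.

There are $(\ell+\ell')/2$ seeds in all, and every other site has two minus neighbors when it is added. Each intermediate set has a bounded number of sites with $k_x\ge2$. By (4), $h\le C+C\lambda^2(\ell+\ell')+\lambda^4\ell\ell'$, which is bounded for $\ell,\ell'\le n$. From any initial state, the block is therefore entirely minus at time $\ell\ell'$ with probability at least

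$$
c^{\ell\ell'}\lambda^{2(\ell+\ell')}.\tag{17}
$$

## IV. Some Results

### A. Microscopic Structure

**Theorem 1.** *Start the dynamics on $\mathbb Z^2$ from all plus.*

*(a) For $t\le1/(32\lambda^2)$, the bound (10) holds for every finite $\Gamma$.*

*(b) For $t\le e^n$, a given contour of length $m\le n/4$ is present with probability at most $(1+C\lambda^2m^4)\,\lambda^m$.*

*Proof.* Presence is a local event, so (a) follows by letting $\Lambda$ increase to $\mathbb Z^2$.

For (b), translate the contour to pass next to the origin. Let $\Lambda$ be the centered square of radius $\lceil e^{2n}\rceil$, and use the same clocks in $\Lambda$ and in $\mathbb Z^2$. A discrepancy within distance $n$ of the origin requires a chain of at least $d=\lfloor e^{2n}/2\rfloor$ successive rings at neighboring sites. This has probability at most $Cn^2(Ct/d)^d\le\lambda^n$.

Since $\lambda\sqrt n\le\lambda^{3/4}$, the right side of (15) is at most $C^n\lambda^{3(n-3)/4}$. For small $\lambda$, therefore,

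$$
\mathbb P(\zeta\le t,\text{ or there is such a discrepancy})\le\lambda^{n/2}.\tag{18}
$$

Now use (14), (11) and $\lambda^{n/2}\le\lambda^{m+2}$. ∎

For Metropolis rates, $\lambda$ is the quantity $X_1$ of [3], which is set aside there because class-1 spins do not lie on the interface. The next two theorems show that it cannot be replaced by any weight of smaller order.

### B. Droplet Statistics

Let $G_t(z)$ be the probability that $0$ and $z$ are joined by a nearest-neighbor path of minus spins at time $t$. Such a path is flanked by two interfaces. In equilibrium at low temperature, $-T\ln G/(2|z|)$ accordingly gives the surface tension, up to $O(T)$, for large $|z|$. We use the same quantity here.

**Theorem 2.** *Put $m=|z_1|+|z_2|$. For every initial state on $\mathbb Z^2$, every $z$ and every $t\ge2$,*

$$
G_t(z)\ge c^{m+1}\lambda^{4\lceil m/2\rceil+4}.\tag{19}
$$

*In particular, (19) holds in every stationary state. Starting from all plus,*

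$$
G_t(z)\le(C\lambda)^{2m+4}\tag{20}
$$

*in each of two ranges: (a) all $z$, with $t\le1/(32\lambda^2)$; (b) $2m+4\le n/2$, with $t\le e^n$.*

*Proof.* Choose a shortest path from $0$ to $z$. During $[t-2,t-1]$, turn to minus its endpoint and its even-numbered sites, counting $0$ as even. There are $\lceil m/2\rceil+1$ of these. During $[t-1,t]$, fill the remaining sites, each of which has two minus neighbors. Two applications of (16), with $h(U)\le|U|$, give (19).

For (20), work first in $\Lambda$. The minus component joining $0$ to $z$ is enclosed by a contour of length $\ell\ge2m+4$. At most $\ell4^\ell$ contours of length $\ell$ surround the origin.

In case (a), sum (10), which is at most $(\sqrt2\lambda)^\ell$. The bound passes to $\mathbb Z^2$ because the connection event is an increasing union of local events.

In case (b), outside the event in (18), the enclosing contour has length at most $n$ and is the same in both processes. Sum (14), which is at most $2\lambda^\ell$, and add $\lambda^{n/2}\le\lambda^{2m+4}$. ∎

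Attractive spin systems preserve positive correlations [9, Ch. II], so $G_t(jz)$ is supermultiplicative in $j$. For $z$ of orientation $\phi$, the limit

$$
\sigma_{\rm ne}(\phi)=-T\lim_{j\to\infty}\frac{\ln G_t(jz)}{2j|z|}
$$

therefore exists at fixed $T$, $p$ and $t$. By Theorem 2 it satisfies (1) for $2\le t\le1/(32\lambda^2)$. In range (b), the same formula holds for $-T\ln G_t(z)/(2|z|)$ whenever $m\ge\ln(1/\lambda)$ and $t\ge2$.

The SOS weight would give $G\le(CX)^{2m}$. Once $\lambda/X$ exceeds an absolute constant, (19) rules this out in every stationary state of the infinite system.

Compact droplets obey the same law. Take an $\ell\times\ell'$ block with even sides and $\ell+\ell'\le n/4$, and a time $\ell\ell'\le t\le e^n$. By (17) and the contour sum just used,

$$
c^{\ell\ell'}\lambda^{2(\ell+\ell')}\le\mathbb P(\text{the block is entirely minus})\le(C\lambda)^{2(\ell+\ell')}.\tag{21}
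$$

The exponents agree to leading order when the shorter side is $o(\ln(1/\lambda))$. At $T=0$, a square of side $\ell$ thus costs $p^\ell$ rather than $p^{2\ell}$.

### C. Macroscopic Behavior

In equilibrium, the surface tension also controls the time needed to switch between the phases [14]. Consider a torus with $L$ columns and $4L$ rows. Let $\mathcal T$ be the time needed to go from all plus to all minus. The intermediate states contain two interfaces of length $L$.

**Theorem 3.** *For $4\le L\le n/3$,*

$$
C^{-L}\lambda^{-2L+2}\le\mathbb E\,\mathcal T\le C^L\lambda^{-2L-24}.\tag{22}
$$

*Hence $\frac T{2L}\ln\mathbb E\,\mathcal T=T\ln\frac1\lambda+O(T)$, uniformly for $\ln(1/\lambda)\le L\le n/3$.*

*Proof of the lower bound.* Let $\mathcal W$ be the set of configurations that have no entirely minus row and have contour length at most $3L$. Such a configuration has at most $3L/2$ occupied rows, so two adjacent rows are entirely plus.

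Define $\Phi$ on $\mathcal W$ as before, but stop the integral if a row becomes entirely minus, and put $\Phi=1$ on the stopped configurations. Lemma 1 applies to an occupied row below the two plus rows. So (11) and (12) remain valid.

Consider the master equation of the process killed on leaving $\mathcal W$. We claim that $\lambda^{|\Gamma|}\Phi$ is a supersolution at every configuration other than all plus. After division by $\lambda^{|\Gamma|}$, the flips with $k\ge2$ contribute at most $-\theta|\Gamma|\Phi$, by (7) and (12). The other flips contribute at most
$$2\,(2|\Gamma|\lambda^2+4L^2\lambda^4)\le\theta|\Gamma|.$$
This proves the claim. Before the exit, each configuration of $\mathcal W$ therefore has probability at most $2\lambda^{|\Gamma|}$.

An exit is possible only from two kinds of configuration.

- The first kind has $|\Gamma|\ge3L-3$. By (5) and $\sqrt L\le\lambda^{-1/4}$, its total weight is at most $(C\lambda\sqrt L)^{3L-3}\le C^L\lambda^{2L-2}$.
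- The second kind has a row with $L-1$ minus spins. Cut the torus between the two plus rows. The exterior boundary of the component containing these spins lies in one or two contours, and it has at least two edges in each of $L-1$ columns. Summing over these contours gives at most $CL^4\sum_{m\ge2L-2}m(4\lambda)^m\le C^L\lambda^{2L-2}$. The other contours contribute a bounded factor, by (5) with $m=0$.

The total flip rate is at most $4L^2$. Thus the probability of leaving $\mathcal W$ by time $t$ is at most $t\,C^L\lambda^{2L-2}$, which proves the lower bound.

*Proof of the upper bound.* We create a minus stripe, widen it, and close the remaining gap.

*Creation.* Apply the construction of Section III.D to four rows and to the largest even number of columns not exceeding $L$. If $L$ is odd, the sites of the last column have two minus neighbors and need no seed. From any state, four full minus rows thus appear within time $4L$ with probability at least $c^L\omega_0^{L/2+2}$. By monotonicity, we may continue from exactly this stripe.

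*Widening.* Consider a stripe configuration in which both phases have width at least $4$. Only noise flips are possible in it, at a total rate $R_0$. A *cycle* consists of one noise flip, followed by relaxation to a stripe configuration. The cycle *fails* if another noise flip occurs first.

We first examine the noiseless relaxation. A flipped spin farther than two rows from both walls disappears in mean time at most $2$.

Otherwise, by symmetry, suppose that it is a minus spin in row $1$ or $2$ above a wall, where row $0$ is minus. Rows $-1$ and $0$ stay minus, and rows $3$ and $4$ stay plus. The contour length stays between $2L$ and $2L+4$, so there are at most two flips with $k\ge3$.

Suppose that the highest occupied row among rows $0,1,2$ is full and that no site has $k\ge3$. Then the configuration is a stripe. Indeed, below a full row $2$, a partly filled row $1$ has a site with $k\ge3$, and an empty row $1$ gives length $4L>2L+4$. Three applications of Lemma 1 with $M=L+1$ therefore bound the mean relaxation time by $D=CL^2$. The wall moves by at most two rows.

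Let $f$ be the probability that a cycle with noiseless relaxation widens the minus stripe. Reflection in a wall, combined with spin reversal, shows that narrowing has the same probability.

A flip adjacent to a wall creates an interval whose length performs a random walk on $\{0,\dots,L\}$. Its rates are $2\omega_2$ in each direction, except that the jumps $1\to0$ and $L-1\to L$ have rate $\omega_3\le2\omega_2$. The probability of reaching $L$ before $0$ is

$$
\Big[2+(L-2)\frac{\omega_3}{2\omega_2}\Big]^{-1}\ge\frac1L.
$$

There are $2L$ plus sites adjacent to the walls, so $f\ge2\omega_1/R_0$.

Throughout a cycle, the total noise rate is at most $R=C(\omega_1L+\omega_0L^2)$. A cycle therefore fails with probability at most $RD$. By (4) and $\omega_0\le\omega_1$,

$$
\frac{RD}f\le\frac{R^2D}{2\omega_1}\le C(\lambda^2L^4+\lambda^4L^6)\le\frac14,
$$

provided $c_*$ is small enough.

In the true dynamics, a cycle thus widens the stripe without failing with probability at least $3f/4$. It narrows the stripe or fails with probability at most $5f/4$. The first of these outcomes is a widening with probability at least $3/8$, and its mean waiting time is at most
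$$\frac4{3f}\Big(\frac1{R_0}+D\Big)\le\frac C{\omega_1}.$$
By Markov's inequality, a widening comes first, and within time $C/\omega_1$, with probability at least $1/4$. At most $4L$ successive widenings leave at most three plus rows.

*Closing.* Each remaining row can be filled from one seed, one site at a time, with $h\le C$. By (16), all of them are filled within time $3L$ with probability at least $c^L\omega_0^3$.

Altogether, from any state, all minus is reached within time $CL/\omega_0$ with probability at least $c^L\omega_0^{L/2+5}$. Repeating the attempt gives $\mathbb E\,\mathcal T\le C^L\omega_0^{-L/2-6}$, and (4) completes the proof. ∎

At $T=0$, Theorem 3 gives $\mathbb E\,\mathcal T=p^{-L/2+O(1)}e^{O(L)}$ for widths up to $c\,p^{-1/8}$. The SOS tension would give $p^{-L}$ to leading order.

## V. Conclusions

The two-temperature Ising model has two natural weights for a broken bond. The weight $X$ describes the SOS-constrained interface exactly. The larger weight $\lambda$, set by bulk flips, controls long clusters, droplets and tunneling in the full model. The two coincide in equilibrium, whereas $X=\lambda^2$ at zero temperature.

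The linear vanishing of the tension as $T\to0$, predicted in [3], is thereby confirmed for the full dynamics in the ranges above, but with half the slope. The crossover to the equilibrium value $2$ occurs near $T=8/\ln(1/p)$ instead of $4/\ln(1/p)$. This does not conflict with the step statistics simulated in [3], since class-1 spins were frozen there.

The results have three limitations. First, the $O(T)$ term in (1) is not determined, and the constants are not optimized. The theorems concern weak noise and say nothing about the critical line of the full model. Second, the compact-droplet estimate (21) is sharp only in the range stated. Third, the bound $\sigma_{\rm ne}\le(|\cos\phi|+|\sin\phi|)\,T\ln(1/\lambda)+CT$ holds in every stationary state, but we have proved the reverse bound only when either the time or the size is restricted. Removing both restrictions at once is not achieved here.
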